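\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\df}{def}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{On Fraenkel's conjecture for exact $m$-covers by Beatty sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Beatty sequence, exact cover, Fraenkel's conjecture}

\begin{abstract}
We consider families of Beatty sequences which cover every large integer exactly $m$ times, and in which no two densities have an integral sum or difference. For every $m$ we prove that such a family consists of at most $m$ doubling cycles, together with one of finitely many sporadic covers. This extends Fraenkel's conjecture, up to a finite list, from partitions to all multiplicities. No condition is placed on the sums of more than two densities. We also obtain a structure theorem which is uniform in $m$. It involves a new kind of cover, built from the primes $2$ and $3$. Examples show that neither these covers nor the sporadic ones can be left out.
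\end{abstract}

\maketitle

\section{Introduction and statement of results}

We write $\{x\}$ for the fractional part of $x$ and $\langle x\rangle$ for its distance to the nearest integer, and we put $e(x)=e^{2\pi ix}$. Implied constants are absolute unless a subscript says otherwise.

\begin{defn}
For $\alpha>0$ and $\beta\in\R$, the \emph{Beatty sequence} $S(\alpha,\beta)$ is the multiset of the numbers $\lfloor n\alpha+\beta\rfloor$, $n\in\N$. It has \emph{modulus} $\alpha$ and \emph{density} $\theta=1/\alpha$. If $\theta$ is rational, its denominator is the \emph{period} of the sequence.
\end{defn}

\begin{defn}
Following Hegarty \cite{H}, we call a finite family of Beatty sequences an \emph{$m$-EEC} (eventual exact $m$-cover) if each large integer occurs in it exactly $m$ times. A \emph{cover} will always mean an $m$-EEC for some $m$. It is \emph{irreducible} if it cannot be split into two non-empty covers. A family with densities $\theta_1,\dots,\theta_k$ is \emph{separated} if
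\[
\theta_i\pm\theta_j\notin\Z\qquad\text{whenever } i\ne j.
\]
\end{defn}

\begin{rem}
Adding $1$ to a density adds one copy of each large integer, and the complement of a Beatty sequence of density $\theta<1$ is one of density $1-\theta$. Separation says that the moduli are distinct up to these two operations. A $1$-EEC with at least three members is separated if and only if its moduli are distinct.
\end{rem}

\begin{defn}
A \emph{doubling cycle} is a family whose densities are, modulo $1$, the distinct terms of $\theta,2\theta,4\theta,\dots$, where $\theta$ has odd denominator greater than $1$. A \emph{net} is a family whose densities and their negatives make up, modulo $1$, the set $\{\pm2^a3^b\theta:a,b\ge0\}$, where $\theta$ has denominator greater than $1$ and prime to $6$.
\end{defn}

The general problem, posed in \cite{H}, is to describe all $m$-EEC's. Graham \cite{G} reduced the case of $m=1$ and irrational moduli to exact covers by arithmetic progressions, and \cite{H} treats irrational moduli for every $m$. For rational moduli, attention has centred on the conjecture arising from \cite{F}, which was recently proved.

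\begin{thm}[Tan and Zhang \cite{TZ}]
A partition of $\Z$ into $k\ge3$ Beatty sequences with distinct moduli has densities $2^i/(2^k-1)$, $0\le i<k$.
\end{thm}

In other words, it is a doubling cycle. The case $m>1$ was taken up by Graham and O'Bryant \cite{GO}. They showed that the members of any doubling cycle can be translated so as to form a cover. They conjectured that there are no other covers by $k\ge3$ rational sequences with distinct moduli greater than $1$, \emph{provided that no non-empty proper subfamily has integral total density}. They proved this for $k\le5$, and in certain cases where the period is at least exponential in $k$. Their proviso is much stronger than separation, which they also use as a working hypothesis. It even excludes every doubling cycle whose period is not of the form $2^k-1$.

Our main result needs no such proviso.

\begin{thm}\label{fixed}
For each $m\in\N$ there is a number $Q_m$ such that every separated $m$-EEC is the disjoint union of two covers, either of which may be empty:
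\par (i) a cover all of whose members have period at most $Q_m$;
\par (ii) a cover consisting of at most $m$ doubling cycles.
\end{thm}

If we identify sequences which eventually agree, there are only finitely many possibilities for (i). So, for each $m$, all but finitely many irreducible separated $m$-EEC's are unions of doubling cycles. Since every doubling cycle can be realised, the theorem determines the possible sets of moduli up to a finite list.

We shall deduce it from a second result, in which $m$ plays no part.

\begin{thm}\label{uniform}
There is an absolute constant $C$ such that the following holds with $Q(k)=\exp(C\log^6k)$. In a separated cover with $k$ members, all the moduli are rational. Every member of period greater than $Q(k)$ has odd period, and belongs to a doubling cycle or a net contained in the cover.
\end{thm}

Both statements are more complicated than the conjecture of \cite{GO}, and necessarily so.

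\begin{thm}\label{examples}
(i) For infinitely many $q$ there is a separated cover, with $k$ members of period $q>Q(k)$, which is a net but not a union of doubling cycles.
\par (ii) Every finite separated family of Beatty sequences with odd periods is contained in a separated cover.
\end{thm}

\begin{exa}
Sporadic covers appear already for $m=2$. The sequences
\[
S(13,2),\ S(\tfrac{13}2,5),\ S(\tfrac{13}3,5),\ S(\tfrac{13}5,2),\ S(\tfrac{13}6,6),\ S(\tfrac{13}9,6)
\]
occupy the following residues modulo $13$:
\begin{gather*}
\{2\},\quad\{5,11\},\quad\{0,5,9\},\quad\{2,4,7,9,12\},\\
\{1,3,6,8,10,12\},\quad\{0,1,3,4,6,7,8,10,11\}.
\end{gather*}
They form a separated $2$-EEC, which is irreducible because the last three sets meet in pairs. The period $13$ is absent from the list of periods of double covers predicted in \cite{GO}. The conjecture itself is not contradicted, since $1+3+9=13$.
\end{exa}

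Section 2 sets up the Fourier criterion and proves Theorem \ref{examples}. Section 3 contains the main combinatorial work. Roughly, it shows that if a signed sum of residue classes with distinct moduli nearly vanishes, then only the primes $2$ and $3$ take part in the cancellation. These primes are similarly distinguished in the work of Fraenkel and Simpson \cite{FS} and Lewis \cite{L} on infinite disjoint covering systems. In Section 4 we use a sieve to extract such a signed sum from a cover, and prove Theorem \ref{uniform}. Theorem \ref{fixed} follows in Section 5, and Section 6 records what remains open.

\section{Preliminaries and proof of Theorem \ref{examples}}

As in \cite{H}, we work with sums of fractional parts. Let $\psi(x)=\{x\}-\frac12$. A Beatty sequence of density $\theta$ contains each large $N$ exactly
\[
\lfloor(N+1)\theta+\gamma\rfloor-\lfloor N\theta+\gamma\rfloor
\]
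times, for a suitable \emph{phase} $\gamma$, and every phase occurs. If the period is $q$, only $\lfloor q\gamma\rfloor$ matters. Except in the proof of Theorem \ref{examples}, we therefore normalise so that $q\gamma\in\Z+\frac12$. Then $\psi(N\theta+\gamma)$ has mean zero. For a family with densities $\theta_j$ and phases $\gamma_j$, put
\[
\epsilon(N)=\sum_j\psi(N\theta_j+\gamma_j).
\]
A large $N$ is covered $\sum_j\theta_j+\epsilon(N)-\epsilon(N+1)$ times. Hence the family is a cover if and only if $\epsilon$ is eventually constant, and then $m=\sum_j\theta_j$.

For non-zero $t\in\R/\Z$, let $E_j(t)$ be $-2\pi i$ times the mean value of $\psi(N\theta_j+\gamma_j)e(-Nt)$, and let $E=\sum_jE_j$. We have $E=0$ for a cover, and the converse holds when the moduli are rational. The term $E_j(t)$ vanishes unless $t=s\theta_j$ for some integer $s$. In that case it equals $e(s\gamma_j)/s$ if $\theta_j$ is irrational, by Weyl's theorem. If the period is $q_j$, the Fourier series of $\psi$ gives
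\begin{equation}\label{four}
E_j(t)=e(s\gamma_j)\sum_{n\in\Z}\frac{(-1)^n}{s+nq_j}
=\frac{\pi\,e(s\gamma_j)}{q_j\sin(\pi s/q_j)}.
\end{equation}
This is a form of \cite[Theorem 1.1]{GO}. When $|s|$ is chosen minimal, it yields
\begin{equation}\label{size}
1/|s|\le|E_j(t)|\le2/|s|.
\end{equation}

\begin{lem}\label{rat}
All the moduli in a separated cover are rational.
\end{lem}

\begin{proof}
Suppose $\theta_1\notin\Q$. Among the densities of the form $a\theta_1+b$, with $a,b\in\Q$ and $a\ne0$, choose $\theta_j$ with $|a|$ least. If $s\theta_i=\theta_j$ in $\R/\Z$, then $s=\pm1$, so $i=j$. Thus $E(\theta_j)\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
We use the identities
\begin{equation}\label{star}
\psi(y+\tfrac12)=\psi(2y)-\psi(y),\qquad
\psi(y+\tfrac13)+\psi(y+\tfrac23)=\psi(3y)-\psi(y).
\end{equation}

(i) Let $q$ be prime to $6$ and divisible by $11\cdot23$. Let $H$ be the subgroup of $(\Z/q\Z)^\times$ generated by $2$ and $3$, and $H_3$ the one generated by $3$. Then $-1\notin H$, since $2$ and $3$ are squares modulo $23$ and $-1$ is not. The Legendre symbol $\chi$ modulo $11$ has $\chi(2)=-1$ and $\chi(3)=1$. Put $x=N/q$. Since $2\chi(h)/3\equiv\chi(2h)/3\pmod1$, both of the sums
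\[
\sum_{h\in H}\psi\big(hx+\tfrac{\chi(h)}3+\tfrac12\big),\qquad
\sum_{h\in H_3}\big(\psi(hx+\tfrac56)+\psi(hx+\tfrac16)\big)
\]
telescope to zero by \eqref{star}. Subtracting them, we get
\[
\sum_{h\in H\setminus H_3}\psi\big(hx+\tfrac{\chi(h)}3+\tfrac12\big)
+\sum_{h\in H_3}\psi\big(-hx-\tfrac16\big)=0.
\]
This is a separated cover and a net. Modulo $1$, it has the density $-1/q$ but not $-2/q$.

The number of members is $k=|H|\le\lambda(q)^2$, where $\lambda$ is Carmichael's function. By \cite[Theorem 1]{EPS}, there are infinitely many $n$ with $\lambda(n)\le(\log n)^{O(\log\log\log n)}$. Remove from such an $n$ its factors $2$ and $3$, whose product is $O(\lambda(n))$, and take the least common multiple with $11\cdot23$. The resulting $q$ exceeds $Q(k)$ when $n$ is large.

(ii) We may assume that the total density $T$ is an integer. Otherwise we adjoin two sequences with densities congruent to $1/\ell$ and $-T-1/\ell$, for a large prime $\ell$. Let $d$ be an odd multiple of $7$ and of all the periods. The values of $\epsilon$ now differ by integers, so
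\[
\epsilon(N)=\text{constant}+\sum_{i=1}^n\mathbf 1[N\equiv a_i \ (\mathrm{mod}\ d)]
\]
for some integers $a_i$, with repetitions allowed.

For each $i$ put $q=7^id$, and let $P$ be the set of residues modulo $q$ which are congruent modulo $d$ to a power of $2$. Doubling permutes $P$, so $\sum_{p\in P}\psi(pN/q+\frac12)=0$. Now increase the phase by $1/q$ for each $p\equiv1\pmod d$. This changes the corresponding term by
\[
1/q-\mathbf 1[pN\equiv(q-1)/2\ (\mathrm{mod}\ q)].
\]
As $(q-1)/2$ is a unit, the total change is a constant minus the indicator of one class modulo $d$. After a translation in $N$, this is the class of $a_i$. Adjoining these $n$ families makes $\epsilon$ constant. The result is separated, because different $i$ give different periods, and $P\cap-P=\emptyset$ already modulo $7$.
\end{proof}

\section{Signed systems of atoms}

Fix $k\ge10$ and $\theta_*,\gamma_*\in\Q/\Z$. We shall model the sequences whose densities have $\theta_*$ as a small multiple. As is usual for covering systems (compare \cite[Lemma 3.4]{H}), we use trees, one prime at a time. The $p$-primary component of $t\in\Q/\Z$ is denoted by $t_p$.

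\begin{defn}
A \emph{node} at the prime $p$ is a triple $v=(n,t,y)$, where $n\ge0$ and $t,y\in\Q/\Z$ are $p$-primary, with
\[
p^nt=(\theta_*)_p,\qquad p^{n+1}y=p(\gamma_*)_p.
\]
Its \emph{depth} is $|v|=n$ and its \emph{level} is $(n,t)$. If $n\ge1$, its parent is $(n-1,pt,py)$. We say that $z$ is \emph{below} $v$, and write $z\preceq v$, if $z$ is $v$ or a descendant of $v$. The $p$ nodes having a given level and a given value of $py$ form a \emph{brood}, and are \emph{siblings} of one another.
\end{defn}

Thus the children of a node fall into $p$ broods. The nodes of depth $0$ form a single brood, which contains $o_p=(0,(\theta_*)_p,(\gamma_*)_p)$. The subtrees below two siblings are isomorphic, by a map preserving levels and broods: one translates $y$ by a compatible sequence of $p$-power divisions of the difference between the siblings.

Put
\[
\lambda_v(z)=p^{|v|-|z|}\cdot
\begin{cases}
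1&\text{if $z$ is below $v$},\\
-1/(p-1)&\text{if $z$ is below a sibling of $v$},\\
0&\text{otherwise}.
\end{cases}
\]
Let $h(v)=2p^{|v|}$ if $p\ge5$ and $v$ is not below $o_p$, and let $h(v)=p^{|v|}$ otherwise.

\begin{defn}
An \emph{atom} is a triple $x=(s,t,y)\in\N\times(\Q/\Z)^2$ such that $st=\theta_*$ and $sy-\gamma_*$ has squarefree order. If $s=p^ns'$ with $p\nmid s'$, its \emph{component} at $p$ is the node $x_p=(n,s't_p,s'y_p)$.
\end{defn}

This identifies atoms with sequences of nodes $(x_p)$ in which $x_p=o_p$ for almost all $p$. Put $h(x)=\prod_ph(x_p)$ and $\lambda_x(z)=\prod_p\lambda_{x_p}(z_p)$. Explicitly, $\lambda_x(z)=0$ unless $z=(ns,t',y')$ with $n\in\N$ and $nt'=t$, and then
\begin{equation}\label{ram}
\lambda_x(z)=\frac{\mu(d)}{n\varphi(d)},\qquad\text{where $d$ is the order of $ny'-y$}.
\end{equation}
Extend $\lambda_x$ linearly to formal real combinations $f$ of atoms, and define the seminorm
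\[
\|f\|=\sup_x|\lambda_x(f)|/h(x).
\]
We use the same definitions when only some of the primes are present. Applying $\lambda_w$ at a single prime gives a combination $\lambda_wf$ over the remaining primes, and $\|f\|=\sup_w\|\lambda_wf\|/h(w)$.

A level $(n,t)$ at $3$, or a brood of that level, is \emph{principal} if $t$ has the same order as $(\theta_*)_3$. There is at most one principal level of each depth. There is none of positive depth unless $(\theta_*)_3=0$.

\begin{defn}
A \emph{system} is a sum of at most $k$ distinct atoms, with signs $\pm1$, in which any two atoms having the same level at every odd prime satisfy the following:
\par (D) their depths at $2$ are different;
\par (N) if these depths are consecutive and their components at $3$ are different, then their level at $3$ is principal.

Several systems are \emph{compatible} if they have no atoms in common and their sum is a system. A \emph{block} of a system is the subsum over all atoms with prescribed components at all primes $p\ge5$.
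\end{defn}

The aim of this section is the following result.

\begin{prop}\label{blocks}
Every block $f'$ of a system $f$ satisfies
\[
\|f'\|\le\exp(O(\log^3k))\,\|f\|.
\]
\end{prop}

We start with the prime $2$ alone. A \emph{string} is a signed sum of nodes at $2$ with distinct depths. Clearly,
\begin{equation}\label{deep}
\|g\|\le2^{1-n}\quad\text{if all nodes of the string $g$ have depth at least $n$}.
\end{equation}
Let $w$ be a node of $g$, with sign $\sigma$. A deeper node $z$, with sign $\sigma'$, \emph{opposes} $w$ if $\sigma\sigma'\lambda_w(z)<0$. Then
\begin{equation}\label{opp}
\sigma\lambda_w(g)\ge1-\sum_{z\text{ opposes }w}2^{|w|-|z|}.
\end{equation}
In particular,
\begin{equation}\label{chain}
|\lambda_w(g)|<\tfrac12\quad\Longrightarrow\quad\text{$g$ has a node of depth $|w|+1$}.
\end{equation}

\begin{lem}\label{three}
If $g_1,g_2,g_3$ are strings with disjoint sets of depths, and $\|g_i-g_j\|\le\eta$ for all $i,j$, then $\|g_i\|\le5\eta$ for all $i$.
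\end{lem}

\begin{proof}
We may assume $\eta>0$. Let $n\ge0$ be least with $2^n\eta\ge\frac12$. Suppose $g_1$ has a node of depth $a<n$. By \eqref{chain}, both $g_1-g_2$ and $g_1-g_3$ have a node of depth $a+1$, which must then belong to $g_1$. Continuing, we find that $g_1$ has a node of depth $n$. Hence at most one of the strings has a node of depth less than $n$. The others have norm at most $4\eta$, by \eqref{deep}.
\end{proof}

Next consider a system over the primes $2$ and $3$ only. Write it as $f=\sum_vg_v\otimes v$, where $v$ runs over the nodes at $3$. By (D), the $g_v$ belonging to any one level are strings with disjoint sets of depths. For a node $v$ and a brood $\Gamma$ at $3$, set
\[
M_v=\sum_{z\preceq v}3^{|v|-|z|}g_z,\qquad c_\Gamma=\frac13\sum_{v\in\Gamma}M_v .
\]
Let $v\in\Gamma$, and let $\Gamma'$ run over the three broods of children of $v$. Since $M_v-c_\Gamma=\frac23\lambda_vf$, we have
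\begin{equation}\label{rec}
M_v=g_v+\sum_{\Gamma'}c_{\Gamma'},\qquad\|M_v-c_\Gamma\|\le3^{|v|}\|f\|.
\end{equation}

\begin{lem}\label{unique}
Let $f_1,f_2$ be compatible systems over $\{2,3\}$, of norm at most $\eta$. Let $b\ge0$ and $\delta>0$ satisfy $\delta\ge k^{20}3^b\eta$. Then there is at most one pair $(i,\Gamma)$, with $\Gamma$ of depth $b$, such that $\|c_\Gamma(f_i)\|\ge\delta$. For such a pair:
\par (a) $\Gamma$ is principal, and $f_i$ has an atom of positive depth at $2$;
\par (b) two of the nodes $v\in\Gamma$ satisfy $\|c_\Gamma(f_i)-g_v(f_i)\|\le\delta/25$;
\par (c) $\|c_{\Gamma'}(f_i)\|\ge\delta/100$ for some brood $\Gamma'$ of depth $b+1$.
\end{lem}

\begin{proof}
Put $\delta_j=100^{-j}\delta$. Call $(i,\Gamma)$ \emph{active} if $\Gamma$ has depth $b+j$ and $\|c_\Gamma(f_i)\|\ge\delta_j$. Let $N_j$ be the number of active pairs of depth $b+j$. Each has its own atom below it, so $N_j\le k$.

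Consider an active pair with $j\le\log_2k+2$, so that $3^{b+j}\eta\le\delta_{j+1}$. Call $v\in\Gamma$ \emph{idle} if none of its broods of children is active for $f_i$. By \eqref{rec}, an idle node has
\[
\|c_\Gamma-g_v\|\le4\delta_{j+1}.
\]
If all three nodes were idle, Lemma \ref{three} would give $\|c_\Gamma\|\le44\delta_{j+1}<\delta_j$. So at most two are idle.

Suppose $v$ and $v'$ are both idle, and let $n\ge0$ be least with $2^{n+4}\delta_{j+1}\ge1$. Both $g_v$ and $g_{v'}$ have norm at least $96\delta_{j+1}$, so by \eqref{deep} both have nodes of depth less than $n$. Their difference has norm at most $8\delta_{j+1}$. By \eqref{chain}, it has a node at every depth from its least one up to $n$. Two consecutive nodes must come from different strings, so $\Gamma$ is principal by (N). Moreover, $f_i$ has an atom whose component at $3$ lies in $\Gamma$ and whose depth at $2$ is $n$. By (D), there is only one atom of $f_1+f_2$ with this depth at $2$ and with principal level of depth $b+j$ at $3$.

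Thus at most one active pair of depth $b+j$ has two idle nodes, and $N_{j+1}\ge2N_j-1$. If $N_0\ge2$ or $N_1\ge2$, this gives $N_j>k$ for $j=\lceil\log_2k\rceil+1$. Hence $N_0,N_1\le1$. An active pair of depth $b$ therefore has exactly two idle nodes, and (a), (b) and (c) follow.
\end{proof}

\begin{lem}\label{fourlem}
If $f_1,\dots,f_4$ are compatible systems over $\{2,3\}$, and $\|f_i-f_j\|\le\eta$ for all $i,j$, then $\|f_1\|\ll k^{22}\eta$.
\end{lem}

\begin{proof}
We may assume $\eta>0$. Fix $b$, and put $\delta=100k^{20}3^{b+1}\eta$. Call $\{i,j\}$ \emph{good} if $\|c_\Gamma(f_i-f_j)\|<\delta/100$ for all $\Gamma$ of depth $b+1$. By Lemma \ref{unique}(c), we then have $\|c_\Gamma(f_i-f_j)\|<\delta$ at depth $b$. So, by \eqref{rec}, both $M_v(f_i-f_j)$ and $g_v(f_i-f_j)$ have norm at most $2\delta$ when $|v|=b$.

By Lemma \ref{unique} at depth $b+1$, one of $\{1,2\},\{3,4\}$ is good, and so is one of $\{1,3\},\{2,4\}$. The union $T_b$ of two such pairs has three elements. Using Lemma \ref{three}, we obtain
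\begin{equation}\label{triple}
\|M_v(f_i-f_j)\|\le4\delta,\quad\|g_v(f_i)\|\le20\delta\qquad(i,j\in T_b,\ |v|=b).
\end{equation}

Let $B_b^i=3^{-b}\sum_{|v|=b}\|M_v(f_i)\|$, and let $B_b$ be the third smallest of $B_b^1,\dots,B_b^4$. By \eqref{rec},
\[
B_b^i\le B_{b+1}^i+3^{-b}\sum_{|v|=b}\|g_v(f_i)\|.
\]
If no atom has depth $b$ at $3$, this gives $B_b\le B_{b+1}$. In any case, some $i\in T_b$ has $B^i_{b+1}\le B_{b+1}$. At most $k$ nodes $v$ contribute to the sums, so \eqref{triple} gives $B_b\le B_{b+1}+24k3^{-b}\delta$. At most $k$ depths carry atoms, and $B_b=0$ for large $b$. Hence $B_b\ll k^{22}\eta$ for every $b$.

Finally, given $v$ of depth $b$, choose $i$ with $B^i_b\le B_b$. Then $3^{-b}\|\lambda_vf_1\|\le3^{-b}\|\lambda_vf_i\|+\eta\le B_b+\eta$.
\end{proof}

A brood at a prime $p\ge5$ still has four members after its heaviest one is discarded. This is what allows an induction on the number of atoms.

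\begin{proof}[Proof of Proposition \ref{blocks}]
For a node $v$ at a prime $p\ge5$, let $F_v$ be the subsum of $f$ over the atoms $z$ with $z_p\preceq v$. Let $v,v',v''$ lie in one brood. Let $\tau',\tau''$ be isomorphisms, as above, from the subtrees below $v',v''$ to the one below $v$, acting on atoms through their components at $p$. We claim that
\begin{equation}\label{compare}
\|\tau'F_{v'}-\tau''F_{v''}\|\ll\|f\|.
\end{equation}
Apply $\lambda_w$ at $p$ to the difference. If $w$ is strictly below $v$, the result is $\lambda_{w'}f-\lambda_{w''}f$, where $w',w''$ are the preimages of $w$. Otherwise the result is
\[
c\,p^{|w|-|v|}(1-1/p)(\lambda_{v'}f-\lambda_{v''}f),
\]
with $c\in\{1,-1/(p-1),0\}$. Since $p^{|w|}\le h(w)\le2p^{|w|}$ for every node $w$, the claim follows.

Call $f$ \emph{concentric} if there are no siblings $v,v'$, at any prime $p\ge5$, with $F_v$ and $F_{v'}$ both non-empty. Let $\Lambda_n$ be the least constant such that $\|f'\|\le\Lambda_n\|f\|$ for all blocks $f'$ of all systems $f$ with at most $n$ atoms. Let $A_n$ be the corresponding constant for concentric systems. We have $A_1=\Lambda_1=1$. Let $f$ have at most $n$ atoms, where $2\le n\le k$.

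Suppose first that $f$ is concentric. Comparing with an empty sibling in \eqref{compare}, we get $\|F_v\|\ll\|f\|$. The subsum $f_v$ over the atoms with $z_p=v$ is $F_v$ minus at most $k$ non-empty sums $F_w$, so $\|f_v\|\ll k\|f\|$. A block contained in some $f_v$ with at most $n/2$ atoms therefore has norm $O(kA_{\lfloor n/2\rfloor}\|f\|)$. At each prime, at most one $f_v$ has more than $n/2$ atoms. So at most one block remains, and we bound it by subtracting the others from $f$. Thus $A_n\ll k^2A_{\lfloor n/2\rfloor}$, whence $A_k\le\exp(O(\log^2k))$.

Now let $f$ be arbitrary. In each brood at each prime $p\ge5$, mark one node $v$ for which $F_v$ has the most atoms. Call a block \emph{light} if it is contained in $F_v$ for some unmarked $v$. Given such a $v$, choose three unmarked siblings $v_2,v_3,v_4$. Put $G_1=F_v$, and let $G_i$ be $F_{v_i}$ transported into the subtree below $v$. Transport changes neither the levels nor the components at $2$ and $3$, so $G_1,\dots,G_4$ are compatible systems. Any two of them have at most $2n/3$ atoms between them.

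By \eqref{compare}, every block of $G_i-G_j$ has norm $O(\Lambda_{\lfloor2n/3\rfloor}\|f\|)$. The norm of a block is its norm over $\{2,3\}$, multiplied by a positive number depending only on the prescribed components. Hence Lemma \ref{fourlem} shows that every block of $G_1$ has norm $O(k^{22}\Lambda_{\lfloor2n/3\rfloor}\|f\|)$. This bounds all the light blocks. Removing them leaves a concentric system, so
\[
\Lambda_n\ll k^{23}A_k\Lambda_{\lfloor2n/3\rfloor}.
\]
Iterating $O(\log k)$ times completes the proof.
\end{proof}

\section{Large periods -- proof of Theorem \ref{uniform}}

In view of Lemma \ref{rat}, it is enough to prove the following. The extra generality will be needed in Section 5.

\begin{thm}\label{approx}
Let $k\ge2$ and $Q\ge Q(k)$. Let $\F$ be a separated family of at most $k$ sequences with rational moduli, such that $|E(t)|\le1/Q$ for all $t\ne0$. Then every member of period greater than $Q$ has odd period, and belongs to a doubling cycle or a net in $\F$.
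\end{thm}

By increasing $C$, we may assume that $k$ is large. Let $\Theta\subset\Q/\Z$ be the set of all $\pm\theta_j$ with $q_j>Q$. By separation, we can define
\[
\sigma(\pm\theta_j)=\pm1,\qquad\gamma(\pm\theta_j)=\pm\gamma_j .
\]
With $C_1$ a large constant, put
\[
R=\lceil\exp(C_1\log^3k)\rceil,\quad r=\lceil\log_2R\rceil+2,\quad D=R^r,\quad\Delta=D^{-5},\quad L=D^7 .
\]
Choose $C$ so that $Q\ge D^{15}$. Let $\Pi$ be the product of the primes up to $R$.

Fix $\theta_*\in\Theta$, and let $\gamma_*=\gamma(\theta_*)$. Call $\theta\in\Theta$ \emph{near} if, for some positive integer $S\le R^2$,
\[
S\theta=\theta_*\qquad\text{and}\qquad S\gamma(\theta)-\gamma_*=\rho+\xi,
\]
where $|\xi|\le3\Delta$, and the order of $\rho\in\Q/\Z$ divides $\Pi$ and is at most $D^2$. The numbers $S$, $\rho$ and $\xi=\xi(\theta)$ are determined by $\theta$. At most one of $\pm\theta$ is near, so there are at most $k$ near elements. We can therefore choose $\Delta'\in[\Delta,2\Delta]$ at distance at least $\Delta/5k$ from every $|\xi(\theta)|$. Put $y(\theta)=\gamma(\theta)-\xi/S$, so that $(S,\theta,y(\theta))$ is an atom, and define
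\begin{equation}\label{deff}
f=\sum_{\theta\text{ near},\ |\xi(\theta)|\le\Delta'}\sigma(\theta)\,(S,\theta,y(\theta)).
\end{equation}
This sum includes the atom $(1,\theta_*,\gamma_*)$.

\begin{lem}\label{local}
We have $\|f\|\le R^{-1/2}$.
\end{lem}

\begin{proof}
Let $x=(s,t,y)$ be an atom. If $h(x)>R$, or if the order of $sy-\gamma_*$ has a prime factor greater than $R$, then $|\lambda_x(f)|/h(x)\le k/R$ trivially. So assume that neither holds. Then $s\le R$, and the order of $sy-\gamma_*$ divides $\Pi$ and is at most $R^r=D$. Note also that $t$ has order greater than $Q$. Define
\[
G(\ell)=\sum_{\substack{\theta\in\Theta,\ 1\le n\le R\\ n\theta=t}}\frac{\sigma(\theta)}n\,e(\ell n\gamma(\theta)).
\]
There are at most $k$ terms.

\emph{Step 1: $G(\ell)$ is small for most $\ell$ prime to $\Pi$.} For fixed $j$, consider the solutions of $u\theta_j=\ell t$ with $1\le\ell\le L$ and $|u|\le R\ell$. Any two satisfy $(u'\ell-u\ell')t=0$, so they are proportional, because $2RL^2<Q$. If there are any, they are therefore the multiples of a least one, $(u_j,\ell_j)$.

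If $\ell_j=1$, then by \eqref{four} the number $\ell E_j(\ell t)$ is within $O(1/R)$ of the corresponding term of $G(\ell)$. If there are no solutions, or if $\ell_j\nmid\ell$, then $|\ell E_j(\ell t)|\le2/R$ by \eqref{size}. Since $|\ell E(\ell t)|\le L/Q$, we get $G(\ell)\ll k/R$ whenever $\ell\le L$ is prime to $\Pi$ and is not a multiple of any $\ell_j>R$. Hence
\begin{equation}\label{rough}
\sum_{\ell\le X,\ (\ell,\Pi)=1}|G(\ell)|\ll k^2X/R\qquad(1\le X\le L).
\end{equation}

\emph{Step 2: Brun's sieve.} Let $\mathcal D$ be the set of divisors of $\Pi$ with at most $r$ prime factors. Each of them is at most $D$. Since $\sum_{p\le R}1/p\ll\log\log R$,
\begin{equation}\label{tail}
\sum_{d\mid\Pi,\ d\notin\mathcal D}\frac1d\le\sum_{i>r}\frac1{i!}\Big(\sum_{p\le R}\frac1p\Big)^i\le\frac1R .
\end{equation}
Put $b(\ell)=\sum_{d\in\mathcal D,\,d\mid\ell}\mu(d)$. By the Bonferroni inequalities, $b(\ell)$ differs from the indicator of $(\ell,\Pi)=1$ by at most the number of divisors of $(\ell,\Pi)$ with $r+1$ prime factors. So \eqref{rough} and \eqref{tail} give $\sum_{\ell\le X}|b(\ell)G(\ell)|\ll k^2X/R$. By partial summation,
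\begin{equation}\label{logsum}
\sum_{\ell\le L}\frac{|b(\ell)G(\ell)|}\ell\ll\frac{k^2\log L}R .
\end{equation}

\emph{Step 3: isolating $\lambda_x(f)$.} Define a real measure $\kappa$ on $\R/\Z$ as follows. For each term $(\theta,n)$ of $G$, each $d\in\mathcal D$ and each residue $a$ modulo $d$, place the mass $\sigma(\theta)\mu(d)/nd$ at $n\gamma(\theta)+a/d$. Then $\int e(\ell u)\,d\kappa(u)=b(\ell)G(\ell)$, and $\kappa$ has total variation at most $kD$.

Suppose that one of these points equals $y+\xi/s$, with $|\xi|\le3\Delta$. Multiplying by $s$, we see that $\theta$ is near, with $S=ns$ and $\xi(\theta)=\xi$. Consequently $ny(\theta)+a/d=y$. Conversely, if $\theta$ is near and the last equation holds, then the point is $y+\xi(\theta)/s$.

Let $J=[y-\Delta'/s,\ y+\Delta'/s]$. By the choice of $\Delta'$, its endpoints are at distance at least $\Delta/5kR$ from the support of $\kappa$. On that support, the $L$th partial Fourier sum of the indicator of $J$ therefore has error $O(kR/L\Delta)$. Integrating it against $\kappa$ and using \eqref{logsum}, we obtain
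\[
\kappa(J)\ll\Delta kD+\frac{k^2\log L}R+\frac{k^2RD}{L\Delta}\ll\frac{k^2\log^2R}R .
\]
On the other hand, write $d_\theta$ for the order of $ny(\theta)-y$. Then
\[
\kappa(J)=\sum_{(\theta,n)}\frac{\sigma(\theta)}n\sum_{d\in\mathcal D,\ d_\theta\mid d}\frac{\mu(d)}d ,
\]
where the outer sum is over the terms of $G$ for which $\theta$ occurs in \eqref{deff}. Here $d_\theta$ divides $s\Pi$. By \eqref{tail}, the inner sum is $V\mu(d_\theta)/\varphi(d_\theta)+O(1/R)$, where $V=\prod_{p\le R}(1-1/p)\gg1/\log R$. The atoms with $n>R$ contribute $O(k/R)$ to $\lambda_x(f)$. So \eqref{ram} gives $\kappa(J)=V\lambda_x(f)+O(k/R)$. Thus $\lambda_x(f)\ll k^2R^{-1}\log^3R$, which suffices.
\end{proof}

Suppose for the moment that $f$ is a system. Let $f_0$ be the block containing $(1,\theta_*,\gamma_*)$, multiplied by $\sigma(\theta_*)$ and regarded as a system over $\{2,3\}$. If $C_1$ is large, Proposition \ref{blocks} and Lemma \ref{local} give $\|f_0\|\le k^{-30}$. From now on, $g_v$ and $c_\Gamma$ refer to $f_0$, and we write
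\[
\delta=k^{-2},\qquad\lambda=\lambda_{o_2},\qquad o=o_3 .
\]
Let $u$ be a sibling of $o$. By \eqref{rec}, the string $g_o-g_u$ is within $2k^{-30}$ of a signed sum of six terms $c_\Gamma$ of depth $1$. By Lemma \ref{unique}, at most one of them has norm $\delta$ or more. Hence some $\Gamma$ of depth $1$ satisfies
\begin{equation}\label{pass}
|\lambda(c_\Gamma)|\ge\lambda(g_o-g_u)-O(\delta).
\end{equation}

\begin{lem}
Every element of $\Theta$ has odd order.
\end{lem}

\begin{proof}
If not, choose $\theta_*$ with order divisible by the highest possible power of $2$. Then $S$ is odd throughout \eqref{deff}, so every atom has depth $0$ at $2$. Two atoms with the same levels at all odd primes would have the same $\theta$, so $f$ is a system. Also $g_o=o_2$ and $g_u=0$. Now \eqref{pass} contradicts Lemma \ref{unique}(a).
\end{proof}

When $n$ is prime to the order of $\theta$, we write $\theta/n$ for the quotient in the cyclic group generated by $\theta$. For $\theta\in\Theta$ and $a\ge1$, put
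\[
\zeta_a(\theta)=\sigma(\theta)\sigma(\theta')\,e\big(2^a\gamma(\theta')-\gamma(\theta)\big)\qquad\text{if }\theta'=\theta/2^a\in\Theta,
\]
and put $\zeta_a(\theta)=0$ otherwise. Write $\zeta\approx\zeta'$ if $|\zeta-\zeta'|\le30\Delta$. With $\omega=e(1/3)$, define the \emph{defect} of $\theta$ by
\[
\df(\theta)=1-W_{-1}-\min(W_\omega,W_{\omega^2}),\qquad\text{where}\quad
W_\zeta=\sum_{a:\ \zeta_a(\theta)\approx\zeta}2^{-a}.
\]
This does not depend on $\theta_*$, so it can be used to pass information from one base point to another. Since $W_{-1}+W_\omega+W_{\omega^2}\le1$, we have $\df(\theta)\ge(1-W_{-1})/2$. Therefore
\begin{equation}\label{straight}
\df(\theta)<\tfrac18\quad\Longrightarrow\quad\zeta_1(\theta)\approx-1\ \text{ and }\ \zeta_2(\theta)\approx-1 .
\end{equation}
Also, $\df(\theta)\ge\frac12$ if $\theta/2\notin\Theta$.

Suppose that $(S,\theta,y)$ and $(2^aS,\theta/2^a,y')$ are atoms of $f$. Then $\zeta_a(\theta)$ is within $8\pi\Delta$ of $\sigma(\theta)\sigma(\theta/2^a)e(2^ay'-y)$, a root of unity of order at most $2R^2D^4$. As $\Delta=D^{-5}$, every sixth root of unity $\zeta$ satisfies
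\begin{equation}\label{dict}
\zeta_a(\theta)\approx\zeta\quad\Longleftrightarrow\quad\sigma(\theta)\sigma(\theta/2^a)\,e(2^ay'-y)=\zeta .
\end{equation}

\begin{lem}\label{transfer}
Let $\theta_*\in\Theta$ have defect at least $\frac18$. Assume that $\df(\theta)<\frac18$ whenever the order of $\theta\in\Theta$ is divisible by a higher power of $3$ than that of $\theta_*$. Then the order of $\theta_*$ is prime to $3$, and the following hold.
\par (i) Some $\theta_*/(3\cdot2^a)$ lies in $\Theta$ and has defect at least $0.6$. If $\df(\theta_*)\ge\frac12$, one can take $a\in\{0,1\}$.
\par (ii) If $\df(\theta_*)\ge0.55$, then $\theta_*/3$ and $\theta_*/6$ lie in $\Theta$, and
\[
\df(\theta_*/3)\ge\df(\theta_*)-O(\delta).
\]
\end{lem}

\begin{proof}
All orders are odd, so two atoms of $f$ with the same levels at the odd primes have the form $(S,\theta,y)$ and $(2^aS,\theta/2^a,y')$, with $a\ge1$. This gives (D). Suppose $a=1$ and the level at $3$ is not principal. Then $\df(\theta)<\frac18$ by assumption. By \eqref{straight} and \eqref{dict} we have $2y'-y\in\{0,\frac12\}$, so the components at $3$ agree. This gives (N). Thus $f$ is a system.

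Put $\beta=\df(\theta_*)$, and let the $W_\zeta$ refer to $\theta_*$. By \eqref{dict}, a node of $g_o$ of depth $a$ which opposes $o_2$ has $\zeta_a(\theta_*)\approx-1$. Hence $\lambda(g_o)\ge1-W_{-1}$. In the same way, $\lambda(g_u)\le W_\omega$ for one sibling $u$ of $o$, and $\lambda(g_u)\le W_{\omega^2}$ for the other. So \eqref{pass} yields a brood $\Gamma$ of depth $1$ with $|\lambda(c_\Gamma)|\ge\beta-O(\delta)$.

By Lemma \ref{unique}, this brood is principal, so $\theta_*$ has order prime to $3$. The same lemma gives distinct $v,v'\in\Gamma$ such that
\begin{equation}\label{two}
|\lambda(g_v)|,\ |\lambda(g_{v'})|\ge\beta-O(\delta),\qquad\|g\|\le\delta,\quad\text{where } g=g_v-g_{v'}.
\end{equation}
By \eqref{deep}, each of the two strings has a node of depth at most $4$. By \eqref{chain}, $g$ has a node at every depth from its least one up to $6$.

Let $w$ be a node of $g$ of depth $a\le5$. It corresponds to $\theta^{(a)}=\theta_*/(3\cdot2^a)\in\Theta$. Give a node of depth $a+j$ the weight $2^{-j}$, for $j\ge1$. Let $B_a$ be the total weight of such nodes in the string \emph{not} containing $w$. By \eqref{opp}, the nodes which oppose $w$ in $g$ have weight $1-O(\delta)$. By \eqref{dict}, those in the same string as $w$ have $\zeta_j(\theta^{(a)})\approx-1$. For those in the other string, $\zeta_j(\theta^{(a)})$ approximates a primitive cube root of unity which does not depend on $j$. Consequently
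\[
\df(\theta^{(a)})=B_a+O(\delta).
\]
Also, $|\lambda_w|$ takes the value $B_a+O(\delta)$ on the string containing $w$. If $a=0$, then $\lambda_w=\pm\lambda$, so \eqref{two} gives
\begin{equation}\label{B0}
B_0\ge\beta-O(\delta).
\end{equation}
If the nodes of depths $a$ and $a+1$ lie in the same string, then $B_{a+1}=2B_a$. Otherwise $B_a=1-B_{a+1}/2+O(\delta)$, and so
\[
\max(B_a,B_{a+1})\ge\tfrac23-O(\delta).
\]
The second alternative occurs for some $a\le3$, which proves the first part of (i).

Suppose $\beta\ge\frac12$. If $g$ has a node of depth $0$, then \eqref{B0} shows that $\max(B_0,B_1)\ge\frac23-O(\delta)$ under either alternative. If it has none, observe that $\sum_z2^{-|z|}\ge\frac12-O(\delta)$ over the nodes of each string, by \eqref{two}. One string then has a node of depth $1$, and $B_1\ge1-O(\delta)$. This completes (i).

If $\beta\ge0.55$, the two sums $\sum_z2^{-|z|}$ add up to more than $1$. So $g$ has a node of depth $0$, and hence one of depth $1$. Now (ii) follows from \eqref{B0}.
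\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
If there are elements of defect at least $\frac18$, apply Lemma \ref{transfer} to one whose order is divisible by the highest power of $3$. We find that all of them have order prime to $3$. So the lemma applies to each of them.

Suppose $\df(\theta)\ge0.6$. Since $k\delta=1/k$ is small, we can apply part (ii) $2k$ times in succession. As $|\Theta|\le2k$, this takes us round the whole orbit of $\theta$ under division by $3$. Thus
\begin{equation}\label{orbit}
3^b\theta\in\Theta\quad\text{and}\quad3^b\theta/2\in\Theta\qquad\text{for all } b\in\Z.
\end{equation}

Now suppose $\theta_*\in\Theta$ and $\theta_*/2\notin\Theta$. Then $\df(\theta_*)\ge\frac12$, so \eqref{orbit} holds for $\theta=\theta_*/3$ or for $\theta=\theta_*/6$. In either case $\theta_*/2\in\Theta$, a contradiction. Hence $\Theta$ is closed under halving and, being finite, under doubling.

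If $\df(\theta_*)\ge\frac18$, then part (i), together with \eqref{orbit} and this closure, shows that all the $\pm2^a3^b\theta_*$ lie in $\Theta$. This gives a net. So if $\theta_j\in\Theta$ is not in a net, every $\theta$ in its doubling orbit satisfies the conclusion of \eqref{straight}. The identity
\[
\zeta_2(\theta)=\sigma(\theta/2)\,\sigma(\theta/4)\,\zeta_1(\theta)\,\zeta_1(\theta/2)^2
\]
then shows that $\sigma(\theta/2)=\sigma(\theta/4)$. Thus $\sigma=1$ on the whole orbit, which is therefore a doubling cycle in $\F$.
\end{proof}

\section{Fixed multiplicity -- proof of Theorem \ref{fixed}}

To apply Theorem \ref{approx} we must bound the number of sequences in terms of their periods. We use the fact that a multiple $s\theta$ cannot wrap around the circle until $|s|$ is about $1/\langle\theta\rangle$. This also underlies the treatment of the smallest density in \cite{TZ}.

\begin{lem}\label{sparse}
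Let a separated family have $k$ members, total density at most $m$, and periods at most $Y$, where $Y\ge3$. If $|E(t)|\le\frac14$ for all $t\ne0$, then $k\ll_m(\log Y)^{K}$, where $K$ depends only on $m$.
\end{lem}

\begin{proof}
We may assume $k\ge8m$. Put $X=2m/k\le\frac14$. The numbers $x_j=\langle\theta_j\rangle$ are distinct and have sum at most $m$. So the set $A$ of those lying in $(0,X]$ has at least $k/2-1$ elements.

Let $t\in A$. For each $j$ with $E_j(t)\ne0$, write $sx_j=t+n$ in $\R$, with $s,n\in\Z$ and $|s|$ least. If $n\ne0$, then \eqref{size} gives $|E_j(t)|\le4x_j/|n|$. The terms with $|n|>16m$ thus contribute at most $\frac14$. Let $W(t)$ be the sum of $|E_j(t)|$ over the terms with $1\le|n|\le16m$. For given $j$ and $n$, there are at most $X/x_j+1$ possibilities for $t$. Hence
\[
\sum_{t\in A}W(t)\le32m\sum_j4(X+x_j)\le384m^2 .
\]
Call $t$ a \emph{source} if $W(t)>\frac14$. There are at most $I=1536m^2$ sources. If $t=x_i$ is not a source, then $|E_i(t)|\ge1$ forces
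\begin{equation}\label{pred}
\sum_{s\in J_t}\frac1s\ge\frac18,\qquad\text{where } J_t=\{s\ge2:\ t/s\in A\}.
\end{equation}
Here $t/s$ is the real quotient.

Any non-empty finite set of positive rationals has a least common integer multiple. Let $\mathcal L$ be the set of these multiples for non-empty sets of sources, so that $|\mathcal L|\le2^I$. By Mertens' theorem, we can choose $K=K(m)$ with
\[
8\cdot2^I\prod_{p\le K}(1-1/p)^{-1}\le K .
\]
Call a positive integer \emph{smooth} if its prime factors are at most $K$. We claim that each $t\in A$ is a smooth multiple of an element of $\mathcal L$.

This is clear for sources. Otherwise we use induction on the size of $t$. Let $d$ be the greatest common divisor of $J_t$. Then $t/d$ is the least common multiple of the numbers $t/s$, $s\in J_t$, so it is a smooth multiple of an element of $\mathcal L$. As $t/s$ runs over smooth multiples of one fixed element of $\mathcal L$, the integers $s/d$ differ only in their smooth parts. So \eqref{pred} gives
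\[
\frac18\le\frac{2^I}d\prod_{p\le K}(1-1/p)^{-1}.
\]
Thus $d\le K$, which proves the claim.

The elements of $\mathcal L$ are at least $1/Y$, so the smooth multipliers are at most $Y$. Therefore $|A|\le2^I(1+\log_2Y)^K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $\F$ be a separated $m$-EEC. Its moduli are rational, and at most $4m$ of its densities have $\langle\theta\rangle\ge\frac14$. Its doubling cycles are disjoint. Each has integral total density, since doubling preserves that total modulo $1$. So there are at most $m$ of them. In a cycle of period $q$, any $\lceil\log_2q\rceil$ consecutive terms include one with $\langle\theta\rangle\ge\frac14$. The cycle therefore has $O(m\log q)$ members.

The nets in $\F$ have period $O_m(1)$. Indeed, let $x$ be the least value of $\langle\theta\rangle$ in a net. For each $b\ge0$ with $3^bx\le\frac12$, some $2^a3^bx$ lies in $(\frac14,\frac12]$, and these numbers are distinct. Hence $3^{4m}x>\frac12$, and the net has at most $2m3^{4m}$ members. This bounds the order of $2$ modulo the period, and so bounds the period.

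Next suppose that $3\le Z<Z'$, that no period lies in $(Z,Z']$, and that every member of period greater than $Z$ is in a doubling cycle. Let $\F_Z$ be the subfamily with periods at most $Z$, and $E_Z$ its function $E$. Then
\begin{equation}\label{trunc}
E_Z(t)\ll\frac{m^2Z\log Z'}{Z'}\qquad(t\ne0).
\end{equation}
For $E_Z(t)=0$ unless $t$ has order at most $Z$. In that case $E_Z(t)=-\sum_{q_j>Z'}E_j(t)$, and $s\theta_j=t$ implies $|s|\ge q_j/Z$. Now apply \eqref{size} and our bounds on the number and length of the cycles.

Let $Y$ be the largest period of a member lying in no doubling cycle, if there is one. Suppose $Y$ is large in terms of $m$. At most $m$ distinct periods exceed $Y$. So, for some $Z=Y^{3^i}$ with $0\le i\le m$, there is no period in $(Z,Z^3]$. By \eqref{trunc}, we have $|E_Z|\le1/Z$. By Lemma \ref{sparse}, $\F_Z$ has at most $k$ members, where $2\le k\ll_m(\log Y)^K$. Then $Q(k)<Y\le Z$. Theorem \ref{approx}, with $Q=Q(k)$, places every member of period $Y$ in a doubling cycle or a net. This contradicts the choice of $Y$ and the bound for nets. Hence $Y\le Z_0$, for some $Z_0\ge3$ depending only on $m$.

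It remains to split $\F$ into two covers. For each $Z$, the separated families with periods at most $Z$ give only finitely many values $E(t)$. Choose $Z_0<Z_1<\dots<Z_{m+1}$, depending only on $m$, so that the bound \eqref{trunc} with $(Z,Z')=(Z_i,Z_{i+1})$ is smaller than the modulus of every such non-zero value. For some $i\le m$, no period of $\F$ lies in $(Z_i,Z_{i+1}]$. Then $E_{Z_i}=0$, so $\F_{Z_i}$ is a cover. Its complement is a cover too, and consists of at most $m$ doubling cycles. We may take $Q_m=Z_m$.
\end{proof}

\section{Open questions}

The number $Q_m$ given by our proof is effective but enormous, and we have not listed the sporadic covers even for $m=2$. Nor have we described all the phases with which a union of doubling cycles forms a cover. The conjecture of Graham and O'Bryant concerns all $m$ and all periods at once, and it is not settled here. It would also be interesting to know whether $Q(k)$ can be replaced by a power of $k$.

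Finally, Theorem \ref{examples}(ii) shows that every odd period occurs in some separated cover, while Theorem \ref{uniform} excludes even periods only when they are large compared with $k$. Can a separated cover contain a sequence of even period?

\end{document}
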